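\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\boldsymbol E}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A pressure bound for minimal planar clusters\\ of four equal areas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Paolini and Tamagnini proved that a planar cluster of four equal areas
with least perimeter has connected regions, arranged in the sandwich
topology. We give a short proof, in which both assertions follow from
one upper bound on the pressures.
\end{abstract}

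\section{Introduction}\label{sec:intro}

The planar soap bubble problem asks for the shortest system of curves
that bounds $N$ disjoint regions of given areas.

For $N=1$ the answer is a circle. For every $N$ a solution exists, and
it consists of finitely many circular arcs meeting in threes
(Almgren~\cite{A}, Morgan~\cite{M}). The regions are allowed to be
disconnected, although it is conjectured that in a solution they never
are~\cite{SM}.

The case $N=2$ was solved by Foisy et al.~\cite{F} and the case $N=3$
by Wichiramala~\cite{W}, with a second proof by Lawlor~\cite{L}. The
recent preprints \cite{Wa,LWXZ,X} treat $N\le n+1$ regions in $\RR^n$,
a range which does not include four regions in the plane.

For $N=4$ and equal areas, Paolini and Tamagnini~\cite{PT} showed that
the regions are connected and that, of the two arrangements in
Figure~\ref{fig:two}, only the \emph{sandwich} can be minimal. Paolini
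and Tortorelli~\cite{PTo} then proved symmetry and uniqueness. The
argument of~\cite{PT} bounds the number of components by six and
eliminates the configurations with six and five components case by
case. It relies on the geometry of double bubbles, on the removal of
triangular components and on the triple bubble theorem.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[line width=1pt,line join=round]
\foreach \t in {0,120,240}{
  \begin{scope}[rotate=\t]
    \draw (30:0.75) arc (60:120:1.299);
    \draw (30:0.75)--(30:1) arc (0:180:0.866);
  \end{scope}}
\node at (0,0) {$E_1$};
\node at (90:0.95) {$E_2$};
\node at (210:0.95) {$E_3$};
\node at (330:0.95) {$E_4$};
\begin{scope}[xshift=4.8cm,scale=1.25]
\foreach \t in {0,180}{
  \begin{scope}[rotate=\t]
    \draw (0,0)--(0.271,0)--(0.665,0.682) arc (30:150:0.768);
    \draw (0.271,0)--(0.665,-0.682) arc (-90:90:0.682);
  \end{scope}}
\node at (0,0.55) {$E_1$};
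\node at (0,-0.55) {$E_2$};
\node at (-0.85,0) {$E_3$};
\node at (0.85,0) {$E_4$};
\end{scope}
\end{tikzpicture}
\caption{A flower (left) and a sandwich (right). The sandwich drawn
here is the cluster of Proposition~\ref{prop:competitor}.}
\label{fig:two}
\end{figure}

In Theorem~\ref{thm:main} we prove the result of~\cite{PT} without any
of these tools and without listing disconnected configurations. The
idea is the following. If a component of area $s$ is given away to a
suitable neighbour, the perimeter drops by at least
$\frac12\sqrt{\pi s}$. Recovering the lost area by a dilation costs
about $5.6\,s$, which rules out only very small components. But the
marginal cost of area is the pressure, and we show that all the
relevant pressures are below $2.4$. This rules out every secondary
component that the isoperimetric inequality leaves possible. The same
bound excludes the flower, whose central region would need a pressure
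above $2.4$.

Several ingredients are borrowed. The relaxation of the area
constraints to inequalities comes from~\cite{C,W}. From~\cite{PT} we
take the competitor, the use of the isoperimetric inequality to find a
big component in each region, the variation that gives a component
away, and the joint use of the turning angle and pressure formulas.
Bounding components by means of the least perimeter as a function of
the volumes is an idea of Hutchings~\cite{H}. Letting the areas vary
and reading off an inequality for the pressures at a minimum point is
in the spirit of Lawlor's method~\cite{L} (see also~\cite{Wb}). The
new steps are the pressure bound (Proposition~\ref{prop:pressure}) and
its two applications.

Section~\ref{sec:prelim} recalls the standard facts about minimal
clusters, and Section~\ref{sec:general} contains two elementary
inequalities. The pressure bound is proved in
Section~\ref{sec:estimates}. We deduce connectedness in
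Section~\ref{sec:disconnected} and determine the topology in
Section~\ref{sec:connected}.

\section{Notation and known results}\label{sec:prelim}

We write $m(\cdot)$ for area and $P(\cdot)$ for perimeter. A
\emph{cluster} $\E=(E_1,\dots,E_N)$ is a family of essentially disjoint
subsets of $\RR^2$ with finite area and perimeter. These sets and the
complement $E_0$ of their union are its \emph{regions}, and
$P(\E)=\frac12\sum_{i=0}^N P(E_i)$.

Let $\ba=(a_1,\dots,a_N)$ have positive entries. We denote by $I(\ba)$
the infimum of $P(\E)$ under the constraints $m(E_i)=a_i$,
$i=1,\dots,N$, and by $\M(\ba)$ the set of minimizers. The constraints
$m(E_i)\ge a_i$ define in the same way the infimum $I^*(\ba)$ and the
set $\M^*(\ba)$ of \emph{weak minimizers}. A weak minimizer is a
minimizer for its own areas.

\begin{theorem}[existence and regularity \cite{M,Ma}]\label{thm:reg}
The set $\M(\ba)$ is nonempty. If $\E\in\M(\ba)$ then, up to null sets,
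its regions are open, $E_1,\dots,E_N$ are bounded, and
$\partial\E=\bigcup_i\partial E_i$ is a finite union of circular arcs
and segments (\emph{edges}). Each edge separates two different regions.
Edges meet only at their endpoints (\emph{vertices}), in threes and at
angles of $120$ degrees. There are numbers $p_0=0,p_1,\dots,p_N$
(\emph{pressures}) such that an edge between $E_i$ and $E_j$ has
curvature $p_i-p_j$, counted positive if it bulges out of $E_i$.
\end{theorem}

The connected components of the regions, including those of $E_0$, are
the \emph{faces} of the graph $\partial\E$. Under a smooth deformation
of a minimizer, the first variation of the perimeter is
$\sum_i p_i\,\frac{d}{dt}m(E_i)$. We use this in two ways. Dilations
give the \emph{pressure formula}~\cite{C}
\[
P(\E)=2\sum_{i=1}^N p_i\,m(E_i).
\]
Pushing area across the edges of a chain of adjacent regions from $E_i$
to $E_0$ gives:
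\begin{itemize}
\item[(V)] for small $|t|$ one can change $m(E_i)$ by $t$, keep the
other areas fixed, and obtain a cluster with perimeter
$P(\E)+p_it+o(t)$.
\end{itemize}

The remaining facts of this section are also well known. We recall
their short proofs.

\begin{proposition}[weak minimizers \cite{C,W}]\label{prop:weak}
The set $\M^*(\ba)$ is nonempty. If $\E\in\M^*(\ba)$, then $E_0$ is
connected, all pressures are nonnegative, and $p_i=0$ whenever
$m(E_i)>a_i$. In particular
\begin{equation}\label{eq:pressure}
P(\E)=2\sum_{i=1}^N p_i\,a_i .
\end{equation}
\end{proposition}

\begin{proof}
The function $I$ is continuous, because nearby areas can be reached by
shrinking a minimizer slightly and adding small discs. By the
isoperimetric inequality $I(\ba')\to\infty$ as $|\ba'|\to\infty$. So
$I$ has a minimum on the set where $a_i'\ge a_i$ for all $i$, and weak
minimizers exist. A bounded component of $E_0$ could be given to an
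adjacent region, lowering the perimeter. The claims on the pressures
follow from (V).
\end{proof}

\begin{proposition}[faces \cite{B,F,W}]\label{prop:faces}
Let $\E\in\M(\ba)$ with $N\ge3$. Then $\partial\E$ is connected, and
each face is bounded by a simple closed curve with at least three
edges.
\end{proposition}

\begin{proof}
If $\partial\E$ were disconnected, we could translate an innermost
component of it until it first touches another one. The result would be
a minimizer violating Theorem~\ref{thm:reg}. No edge has the same face
on both sides, so the graph has no bridges. Being trivalent, it then
has no loops or cut vertices. Hence every face is bounded by a simple
closed curve with at least two edges.

Suppose that a face has just two vertices $u,v$, and let $e_u,e_v$ be
the third edges at these points. They are distinct, since otherwise
there would be only three faces. The signed curvatures of the three
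edges leaving $u$ add up to zero. The same is true of the three circles
through $u$ and $v$ tangent to them, because
$\sin\theta+\sin(\theta+\frac{2\pi}3)+\sin(\theta-\frac{2\pi}3)=0$.
So $e_u$ lies on a circle or line $\Gamma$ through $u$ and $v$, and by
symmetry $e_v$ lies on $\Gamma$ too. Slide the two edges of the face
rigidly along $\Gamma$, lengthening $e_u$ and shortening $e_v$. This
preserves the perimeter and the areas. A new contact occurs at the
latest when $e_v$ is used up, and again Theorem~\ref{thm:reg} is
violated.
\end{proof}

\begin{lemma}[turning angle \cite{W}]\label{lem:turning}
Let $\E\in\M(\ba)$ with $N\ge 3$, let $C\subseteq E_i$ be a face with
$n$ edges, and let $L_j$ be the length of the boundary that $C$ shares
with $E_j$. Then
\[
\sum_{j\ne i}(p_i-p_j)L_j=
\begin{cases}
(6-n)\pi/3&\text{if $C$ is bounded,}\\
-(6+n)\pi/3&\text{if $C$ is unbounded.}
\end{cases}
\]
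\end{lemma}

\begin{proof}
Run along $\partial C$ with $C$ on the left. The tangent turns by
$\pi/3$ at each vertex, and in total by $2\pi$ in the first case and by
$-2\pi$ in the second.
\end{proof}

\section{Two estimates on general clusters}\label{sec:general}

The first estimate, a classical inequality of Lhuilier type, improves
slightly on the isoperimetric inequality $P(C)\ge2\sqrt{\pi m(C)}$.

\begin{lemma}[gain from the corners]\label{lem:corners}
Let $\E\in\M^*(\ba)$ with $N\ge3$, and let $E_h$, $h\ne0$, be a region
of highest pressure. Then each component $C$ of $E_h$ satisfies
\[
P(C)\ge(2\sqrt\pi+0.089)\sqrt{m(C)}.
\]
\end{lemma}

\begin{proof}
The edges of $C$ have nonnegative curvature and its angles are
$120$ degrees, so $C$ is convex. It has at least three vertices. Hence
its outer normal $\nu$ avoids three disjoint open arcs of length
$\pi/3$ of the unit circle. Let $W$ be the convex set obtained from the
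unit disc by adding, over each of these arcs, the cap bounded by the
tangents at its ends. Then
\[
m(W)=\pi+3\Bigl(\tan\frac\pi6-\frac\pi6\Bigr)=\frac\pi2+\sqrt3,
\]
and the support function $h_W$ equals $1$ outside the three arcs.
Minkowski's inequality for the mixed area of two convex sets
\cite[Section~7.2]{S} gives
\[
P(C)=\int_{\partial C}h_W(\nu)\ge2\sqrt{m(W)\,m(C)} .
\]
Finally $2\sqrt{m(W)}>3.634$, while $2\sqrt\pi<3.545$.
\end{proof}

The second estimate says that two nearly round sets have a short common
boundary.

\begin{lemma}[common boundary]\label{lem:common}
Let $A,B$ be disjoint unions of bounded faces of a minimizer, with
$m(A)\ge\alpha$ and $m(B)\ge\beta$ for some $\alpha,\beta\in(0,1]$.
Then their common boundary has length
\[
L\le1.04+\tfrac12\bigl(P(A)-2\sqrt{\pi\alpha}\bigr)
        +\tfrac12\bigl(P(B)-2\sqrt{\pi\beta}\bigr).
\]
\end{lemma}

\begin{proof}
We have $P(A)+P(B)-2L=P(A\cup B)\ge2\sqrt{\pi(\alpha+\beta)}$. The
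quantity $\sqrt\pi\,(\sqrt\alpha+\sqrt\beta-\sqrt{\alpha+\beta})$
increases with $\alpha$ and with $\beta$, so it is at most
$(2-\sqrt2)\sqrt\pi<1.04$.
\end{proof}

\section{Estimates on $\M^*(1-s,1,1,1)$}\label{sec:estimates}

\begin{proposition}[the competitor of \cite{PT}]\label{prop:competitor}
$I^*(1,1,1,1)<11.2$.
\end{proposition}

\begin{proof}
Put $x=0.271$ and $y=0.394$. Draw the segment from $(-x,0)$ to $(x,0)$
and join each of its ends to the two nearest corners of the rectangle
with vertices $(\pm(x+y),\pm\sqrt3\,y)$. Outside the rectangle, draw a
half circle over each vertical side and an arc of angle $2\pi/3$ over
each horizontal side (Figure~\ref{fig:two}, right). The latter arcs have
radius $R=2(x+y)/\sqrt3$. The resulting cluster has
\begin{align*}
m(E_1)=m(E_2)&=\sqrt3\,y(2x+y)+\Bigl(\frac\pi3-\frac{\sqrt3}4\Bigr)R^2
   =1.0008\ldots,\\
m(E_3)=m(E_4)&=\Bigl(\sqrt3+\frac{3\pi}2\Bigr)y^2=1.0004\ldots,\\
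P(\E)&=2x+8y+2\sqrt3\,\pi y+\frac{4\pi}3R=11.198\ldots\qedhere
\end{align*}
\end{proof}

\begin{definition}[short minimizers]\label{def:short}
Let $0\le s\le\frac2{15}$ and $\ba=(1-s,1,1,1)$. We call
$\E\in\M^*(\ba)$ \emph{short} if
\[
P(\E)\le11.2-2.4\,s .
\]
Its \emph{deficits} are the nonnegative numbers
\[
\delta_i=P(E_i)-2\sqrt{\pi a_i}\quad(i=1,\dots,4),\qquad
\delta=\delta_1+\dots+\delta_4 .
\]
\end{definition}

By Proposition~\ref{prop:competitor}, every $\E\in\M^*(1,1,1,1)$ is
short. We shall use the inequality $\sqrt{1-s}\ge1-0.52\,s$ for
$0\le s\le\frac2{15}$, which is checked by squaring.

\begin{lemma}[total deficit]\label{lem:deficit}
If $\E$ is short, then $\delta\le1.131-2s$.
\end{lemma}

\begin{proof}
Since $\sum_{i=1}^4P(E_i)=2P(\E)-P(E_0)$ and
$P(E_0)\ge2\sqrt{\pi(4-s)}$, we have
\begin{align*}
\delta&\le22.4-4.8\,s-2\sqrt\pi\,\bigl(3+\sqrt{1-s}+2\sqrt{1-s/4}\bigr)\\
&\le(22.4-12\sqrt\pi)-(4.8-1.56\sqrt\pi)\,s\le1.131-2s.\qedhere
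\end{align*}
\end{proof}

\begin{proposition}[big components]\label{prop:big}
If $\E$ is short, then each $E_i$, $i=1,\dots,4$, has a component of
area greater than $\frac{13}{15}a_i$.
\end{proposition}

\begin{proof}
Let $\mu_1a_i\ge\mu_2a_i\ge\cdots$ be the areas of the components of
$E_i$, and put $\sigma=\sum_k\sqrt{\mu_k}$. We have $\sum_k\mu_k\ge1$,
and so $\sigma\ge1$. Let $E_h$ be a region of highest pressure. Apply
Lemma~\ref{lem:corners} to the components of $E_h$ and the
isoperimetric inequality to all the other components. Whether or not
$h=i$, this gives
\[
\delta\ge2\sqrt{\pi a_i}\,(\sigma-1)+0.089\sqrt{a_h}
\ge(1-s)\bigl(2\sqrt\pi\,(\sigma-1)+0.089\bigr).
\]
By Lemma~\ref{lem:deficit} we have $\delta\le1.131\,(1-s)$, whence
\[
\sigma\le1+\frac{1.042}{2\sqrt\pi}<1.295 .
\]
From $1\le\sum_k\mu_k\le\sigma\sqrt{\mu_1}$ we get $\mu_1>\frac12$. The
function $\sqrt t+\sqrt{1-t}$ decreases on $[\frac12,1]$. So
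$\mu_1\le\frac{13}{15}$ would imply
\[
\sigma\ge\sqrt{\mu_1}+\sqrt{1-\mu_1}
\ge\sqrt{\tfrac{13}{15}}+\sqrt{\tfrac2{15}}>1.296,
\]
a contradiction.
\end{proof}

We come to the main estimate. The sum of the pressures is controlled by
the perimeter, so if one pressure is high then the others are low on
average. The boundary of the corresponding big component then turns too
much.

\begin{proposition}[pressure bound]\label{prop:pressure}
If $\E$ is short, then all its pressures are less than $2.4$.
\end{proposition}

\begin{proof}
Let $p=p_i$ be the highest pressure, let $q$ be the sum of the others,
and suppose that $p\ge2.4$. By \eqref{eq:pressure},
\[
p+q=\tfrac12P(\E)+sp_1\le5.6-1.2\,s+sp ,
\]
so that
\begin{equation}\label{eq:q}
q\le5.6-1.2\,s-2.4\,(1-s)=3.2+1.2\,s<3.4 .
\end{equation}

Let $B$ be the component of $E_i$ given by
Proposition~\ref{prop:big}, and put
\[
b=\min\{m(B),a_i\},\qquad \eps=P(B)-2\sqrt{\pi b}\ge0 .
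\]
For $j\ne0,i$, Lemma~\ref{lem:common} shows that the boundary shared by
$B$ and $E_j$ has length $L_j\le1.04+(\eps+\delta_j)/2$. Since $B$ has
at least three edges and $0\le p_j\le p$, Lemma~\ref{lem:turning}
yields
\begin{align*}
\pi&\ge p\,P(B)-\sum_{j\ne0,i}p_jL_j\\
&\ge p\bigl(2\sqrt{\pi b}+\eps\bigr)-q\Bigl(1.04+\frac\eps2\Bigr)
   -\frac p2(\delta-\delta_i).
\end{align*}
The coefficient $p-q/2$ of $\eps$ is positive by \eqref{eq:q}.
Therefore
\begin{equation}\label{eq:turn}
\pi\ge p\Bigl(2\sqrt{\pi b}+\frac{\delta_i}2-\frac\delta2\Bigr)-1.04\,q .
\end{equation}

It remains to bound the bracket from below. The set $E_i\setminus B$
has area at least $a_i-b$, so
$\delta_i\ge2\sqrt\pi\,(\sqrt b+\sqrt{a_i-b}-\sqrt{a_i})$ and
\[
2\sqrt{\pi b}+\frac{\delta_i}2
\ge\sqrt\pi\,\bigl(3\sqrt b+\sqrt{a_i-b}-\sqrt{a_i}\bigr)
\ge2\sqrt{\pi a_i}.
\]
The last inequality holds because the concave function
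$3\sqrt t+\sqrt{1-t}$ equals $3$ at $t=\frac{16}{25}$ and at $t=1$,
while $\frac{16}{25}<\frac{13}{15}<b/a_i\le1$. By
Lemma~\ref{lem:deficit}, the bracket in \eqref{eq:turn} is thus at least
\[
2\sqrt\pi\,(1-0.52\,s)-(0.566-s)\ge2.978-0.85\,s>2.8 .
\]
Now \eqref{eq:q} and \eqref{eq:turn} give
$\pi>2.4\cdot2.8-1.04\cdot3.4=3.184$, which is false.
\end{proof}

\section{Disconnected clusters}\label{sec:disconnected}

We first turn the pressure bound into a bound on the cost of area. Let
\[
f(s)=I^*(1-s,1,1,1),\qquad 0\le s\le\tfrac2{15}.
\]
This function is continuous, since for $s\le s'$ a dilation shows that
\[
f(s')\le f(s)\le\sqrt{\frac{1-s}{1-s'}}\;f(s').
\]

\begin{proposition}[cost of area]\label{prop:cost}
For $0\le s\le\frac2{15}$ we have $f(0)\le f(s)+2.4\,s$.
\end{proposition}

\begin{proof}
Let $s$ be a minimum point of $g(s)=f(s)+2.4\,s$ on $[0,\frac2{15}]$,
and take $\E\in\M^*(1-s,1,1,1)$. Since $g(s)\le g(0)<11.2$, the cluster
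$\E$ is short, and so $p_1<2.4$ by Proposition~\ref{prop:pressure}. If
$s>0$, enlarge $E_1$ by a small area $t>0$ as in (V). This gives
\[
g(s-t)\le g(s)+(p_1-2.4)\,t+o(t)<g(s),
\]
against the choice of $s$. Hence the minimum is attained at $s=0$.
\end{proof}

\begin{proposition}\label{prop:connected}
If $\E\in\M^*(1,1,1,1)$, then all its regions are connected.
\end{proposition}

\begin{proof}
For $E_0$ this is part of Proposition~\ref{prop:weak}. Suppose that
another region, say $E_1$, has a component $C$ besides the big one of
Proposition~\ref{prop:big}. Put $s=\min\{m(C),\frac2{15}\}>0$. Then
\[
m(E_1\setminus C)\ge\max\bigl\{1-m(C),\tfrac{13}{15}\bigr\}=1-s .
\]
One of the four regions $E_0,E_2,E_3,E_4$ shares with $C$ a boundary of
length at least $\frac14P(C)\ge\frac12\sqrt{\pi s}$. Giving $C$ to that
region erases this boundary and produces a competitor for $f(s)$. By
Proposition~\ref{prop:cost},
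\[
\tfrac12\sqrt{\pi s}\le f(0)-f(s)\le2.4\,s .
\]
Thus $s\ge\pi/4.8^2>0.136>\frac2{15}$, a contradiction.
\end{proof}

\section{Connected clusters}\label{sec:connected}

The graph of a triangular prism has two triangular faces and three
quadrilateral ones. A cluster of four connected regions bounded by this
graph is a \emph{flower} if $E_0$ is a triangular face, and a
\emph{sandwich} if $E_0$ is a quadrilateral face
(Figure~\ref{fig:two}).

\begin{proposition}\label{prop:two}
Every $\E\in\M^*(1,1,1,1)$ is a flower or a sandwich.
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:faces} and~\ref{prop:connected},
$\partial\E$ is a connected trivalent graph with five faces and without
loops or bridges. By Euler's formula it has six vertices.

Suppose that two edges have the same endpoints, so that they form a
closed curve. If the third edges at these endpoints lie on opposite
sides of the curve, they are bridges. If they lie on the same side, the
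other side is a face with two edges. Both are impossible, so the graph
is simple.

The complementary graph has six vertices of degree two, so it is a
hexagon or a pair of triangles. Accordingly $\partial\E$ is the prism
or $K_{3,3}$, and the latter is not planar. The prism is $3$-connected,
so its faces do not depend on the embedding.
\end{proof}

\begin{corollary}\label{cor:strong}
The sets $\M(1,1,1,1)$ and $\M^*(1,1,1,1)$ coincide.
\end{corollary}

\begin{proof}
Take $\E\in\M^*(1,1,1,1)$ and $i\ne0$. Since $E_i$ has at most four
edges, Lemma~\ref{lem:turning} gives $p_i>p_j\ge0$ for some $j$. Hence
$m(E_i)=1$ by Proposition~\ref{prop:weak}. So the two infima are equal,
and they are attained by the same clusters.
\end{proof}

\begin{proposition}\label{prop:flower}
No $\E\in\M^*(1,1,1,1)$ is a flower.
\end{proposition}

\begin{proof}
Suppose that $\E$ is a flower with central triangle $E_1$. Let $L_{ij}$
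be the length of the boundary between $E_i$ and $E_j$, and let $\kappa$
be the curvature. Multiply the identity of Lemma~\ref{lem:turning} for
$E_i$ by $p_i$ and sum over $i$. Using \eqref{eq:pressure} we obtain
\begin{align*}
\int_{\partial\E}\kappa^2=\sum_{0\le i<j\le4}(p_i-p_j)^2L_{ij}
&=\pi p_1+\frac{2\pi}3(p_2+p_3+p_4)\\
&=\frac\pi3\bigl(p_1+P(\E)\bigr).
\end{align*}

The curves $\partial E_1$ and $\partial E_0$ are disjoint. The first
has length $x\ge2\sqrt\pi>3.5$, and the second has length at most
$11.2-x$. By Lemma~\ref{lem:turning}, the integrals of $|\kappa|$ along
them are at least $\pi$ and $3\pi$ respectively. The Cauchy--Schwarz
inequality on each curve gives
\[
\int_{\partial\E}\kappa^2
\ge\pi^2\Bigl(\frac1x+\frac9{11.2-x}\Bigr)
\ge\pi^2\Bigl(\frac1{3.5}+\frac9{7.7}\Bigr)=\frac{16\pi^2}{11},
\]
because the function of $x$ increases on $[2.8,11.2)$. Hence
$p_1+P(\E)\ge48\pi/11>13.7$. But $P(\E)<11.2$, and $p_1<2.4$ by
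Proposition~\ref{prop:pressure}.
\end{proof}

\begin{theorem}[Paolini--Tamagnini]\label{thm:main}
Let $a>0$ and $\E\in\M(a,a,a,a)$. Then all the regions of $\E$ are
connected, and $\E$ is a sandwich.
\end{theorem}

\begin{proof}
After rescaling we have $a=1$, and then $\E\in\M^*(1,1,1,1)$ by
Corollary~\ref{cor:strong}. The regions are connected by
Proposition~\ref{prop:connected}, and Propositions~\ref{prop:two}
and~\ref{prop:flower} leave only the sandwich.
\end{proof}

\end{document}
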